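# Viscous Hamilton–Jacobi equations with inward drift: large-coupling asymptotics without symmetry, and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chasseigne and Ichihara found the leading large-coupling behaviour of the generalized principal eigenvalue of a superlinear viscous Hamilton–Jacobi equation whose drift and potential are radial outside a ball. We find the leading term for arbitrary asymptotically homogeneous data with inward drift. For bounded anisotropic drifts we prove a general convergence rate and, for drifts asymptotically parallel to $x$, find the sharp constant and the plateau threshold. Both contain a new curvature term. Under the original radial hypotheses we obtain expansions to all orders.

## 1. The problem and known results

Let $d\ge1$, $m>1$, $q=m/(m-1)$ and $H(p)=|p|^m/m$. Write $r=|x|$, $\omega=x/r$, $\Omega=\mathbb R^d\setminus\{0\}$, and let $\mathbb S$ be the unit sphere. Throughout, $b:\mathbb R^d\to\mathbb R^d$ and $V:\mathbb R^d\to(0,\infty)$ are continuous. Set
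$$F[\phi]=-\Delta\phi+b\cdot D\phi+H(D\phi),$$
$$\lambda(\beta)=\sup\{\lambda:\ \lambda+F[\phi]\le\beta V\text{ in }\mathbb R^d\text{ for some }\phi\in C^2(\mathbb R^d)\}.$$
The function $\lambda$ is nondecreasing. Requiring $\phi\in C^3$, as in [1], gives the same value, because smooth functions are dense in the fine $C^2$ topology. We say that there is a *plateau* if $\lambda(\beta)$ is constant for large $\beta$.

To my knowledge, the best results as $\beta\to\infty$ are those of Chasseigne and Ichihara [1], which sharpen [2]. They assume that, for some $\rho,\eta,R>0$, $\delta\ge0$ and $a\in\mathbb R$,
$$b=(\rho r^\delta+ar^{\delta-1})\,\omega,\qquad V=r^{-\eta}\qquad\text{for }r\ge R.\tag{R}$$
Their proofs also use the positivity of $V$ on $\{r\le R\}$. They show the following.

* **[1, Theorem 3.1].** If $\delta>0$, then
$$\beta^{-\frac{\delta q}{\delta q+\eta}}\lambda(\beta)\to c_0(\rho):=\min_{s>0}\Big(\frac{\rho^q}{q}s^{\delta q}+s^{-\eta}\Big).$$
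* **[1, Theorem 4.6].** If $\delta=0$, then $\lambda(\beta)\to\rho^q/q$. There is a plateau if and only if $\eta\le1$ or $a\ge d-1$.
* **[1, Theorem 5.1].** If $\delta=0$, $\eta>1$ and $a<d-1$, then
$$\beta^{\frac1{\eta-1}}\Big(\frac{\rho^q}q-\lambda(\beta)\Big)\to(\eta-1)\Big(\frac{\rho^{q-1}(d-1-a)}\eta\Big)^{\frac\eta{\eta-1}}.$$

Propositions 4.2 and 4.4 of [1] also give plateau criteria for $b=(\rho+o(1))\omega$, still with constant $\rho$.

After rescaling, the problem is a vanishing viscosity limit. For Tonelli Hamiltonians on a torus, the ergodic constant converges in this limit [3], at a linear rate [4]. Expansions to all orders are classical for nondegenerate wells of Schrödinger operators [5, 6]. These results do not cover our problem: the space is noncompact, the limiting potential is singular, and for $m\neq2$ the Hamiltonian is not Tonelli and the equation has no Cole–Hopf linearization.

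## 2. New results

We replace (R) by the following hypothesis, in which $\delta\ge0$ and $\eta>0$.

**(A)** As $r\to\infty$, $b=B+o(r^\delta)$ and $V=U+o(r^{-\eta})$. Here $B(x)=r^\delta B(\omega)$ and $U(x)=r^{-\eta}v(\omega)$ are continuous on $\Omega$, with $B(\omega)\cdot\omega>0$ and $v>0$.

A *loop* is a Lipschitz curve $\gamma:[0,T]\to\Omega$ with $\gamma(0)=\gamma(T)$, where $T>0$ is arbitrary. Define the minimal mean action
$$c=c(B,U)=\inf_{\text{loops}}\frac1T\int_0^T\Big(\frac1q|\dot\gamma+B(\gamma)|^q+U(\gamma)\Big)dt .$$

**Theorem A (leading term without symmetry).** Under (A), $0<c<\infty$ and
$$\lim_{\beta\to\infty}\beta^{-\frac{\delta q}{\delta q+\eta}}\lambda(\beta)=c.$$
If $\delta=0$, then $c=c(B,0)$. The constant is explicit in the following cases.

1. If $\delta>0$ and $|B|^{q-2}B$ is a gradient on $\Omega$, then $c=\min_{\mathbb S}c_0(|B(\omega)|)\,v(\omega)^{\delta q/(\delta q+\eta)}$.
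2. If $\delta>0$, $v\equiv1$, $B$ is Lipschitz on $\mathbb S$ and $B(\omega)\cdot\omega\equiv\rho$, then $c=c_0(\rho)$, whatever the tangential part of $B$.
3. If $\delta=0$ and $B=\rho(\omega)\omega$, then $c=(\min\rho)^q/q$.

In case 2, if the tangential part never vanishes, then $c<\min(|B|^q/q+U)$. So the pointwise minimization that gives the constant in [1] is not valid in general.

**Theorem B (rate for general bounded drifts).** Assume (A) with $\delta=0$, $B\in C^2(\Omega)$ and $b=B+O(1/r)$. If $\eta\le1$, there is a plateau. If $\eta>1$, then $0\le c-\lambda(\beta)\le C\beta^{-1/(\eta-1)}$ for large $\beta$.

**Theorem C (sharp anisotropic constant and threshold).** Assume (A) with $\delta=0$ and $\eta>1$. Suppose that
$$b=\rho(\omega)\,\omega+\frac{A(\omega)}r+o(1/r),\qquad \rho\in C^4(\mathbb S),\quad A\in C(\mathbb S;\mathbb R^d).$$
Let $\rho_*=\min\rho$ and $Z=\{\rho=\rho_*\}$. For $\omega\in Z$ put
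$$\kappa(\omega)=d-1-A(\omega)\cdot\omega-\operatorname{tr}\sqrt{\nabla^2\rho(\omega)/\rho_*}\,,$$
where $\nabla^2$ is the Hessian on $\mathbb S$. The trace is $0$ if $d=1$. Then
$$\lim_{\beta\to\infty}\beta^{\frac1{\eta-1}}\Big(\frac{\rho_*^q}q-\lambda(\beta)\Big)=(\eta-1)\max_{\omega\in Z}\Big(\frac{\rho_*^{q-1}\kappa(\omega)_+}\eta\Big)^{\frac\eta{\eta-1}}v(\omega)^{-\frac1{\eta-1}}.$$
There is a plateau if $\max_Z\kappa<0$, and none if $\max_Z\kappa>0$.

No nondegeneracy of the minima and no regularity of the set $Z$ is assumed. Constant $\rho$, $A=a\omega$ and $v=1$ give [1, Theorem 5.1].

The curvature term can change the qualitative behaviour. Take $d=2$ and $A=0$. For $\rho\equiv1$ there is no plateau. For $\rho=1+4j^{-2}(1-\cos j\varphi)$, with $\varphi$ the polar angle and $j\in\mathbb N$, we have $\kappa=-1$. Thus an arbitrarily $C^1$-small change of $\rho$ creates a plateau.

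**Theorem D (all orders under the original hypotheses).** Assume (R), and let $N\ge2$ be an integer.

(i) Let $\delta>0$, and put
$$\ell=\Big(\frac{\eta\beta}{\delta\rho^q}\Big)^{\frac1{\delta q+\eta}},\qquad\alpha=\frac a{\rho\ell},\qquad h=\frac1{\rho\ell^{1+\delta}}.$$
There are recursively computable constants $\Lambda_{ij}$, depending only on $m,d,\delta,\eta$, such that
$$\lambda(\beta)=(\rho\ell^\delta)^q\Big[\sum_{i+j<N}\Lambda_{ij}\alpha^ih^j+O\big((|\alpha|+h)^N\big)\Big].$$
The first ones are
$$\Lambda_{00}=\frac1q+\frac\delta\eta,\qquad\Lambda_{10}=1,\qquad\Lambda_{01}=\sqrt{\frac{\delta(\delta q+\eta)}{m-1}}-\frac\delta{m-1}-(d-1).$$

(ii) Let $\delta=0$, $\eta>1$ and $\kappa=d-1-a>0$. Put
$$\ell=\Big(\frac{\eta\beta}{\kappa\rho^{q-1}}\Big)^{\frac1{\eta-1}},\qquad h=(\rho\ell)^{-1/2}.$$
There are recursively computable constants $\Lambda_j$, depending only on $m,\kappa,\eta$, such that
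$$\lambda(\beta)=\frac{\rho^q}q+\rho^qh^2\Big[\sum_{j<N}\Lambda_jh^j+O(h^N)\Big].$$
The first ones are
$$\Lambda_0=-\frac{\kappa(\eta-1)}\eta,\qquad\Lambda_1=\sqrt{\frac{\kappa(\eta-1)}{m-1}}.$$

The two limit theorems of [1] are the terms $\Lambda_{00}$ and $\Lambda_0$. Theorem D covers every case of (R) without a plateau.

We do not decide whether there is a plateau in the borderline case $\max_Z\kappa=0$. Nor do we find a sharp constant in Theorem B when $B$ has a tangential part.

**Credit for methods.** The proofs are self-contained but adapt known ideas. Lemma 1 is the device used in [1]. Lemma 2 is the easy half of the duality with holonomic measures [3]. Lemma 3 is Mañé's action potential, and the smoothing of subsolutions is in the spirit of [7]. Section 5 uses the standard semiconcavity argument of optimal control [8]. Lemma 4 rests on a Glaeser-type inequality [9], and its trace term is analogous to the one in Melin's inequality [10]. Section 7 is a nonlinear WKB construction (compare [6]).

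Constants denoted $C$ never depend on $\beta$.

## 3. Three tools

We use Young's inequality in the form
$$\tfrac1q|\xi|^q+\xi\cdot p+H(p)\ge0,\qquad\text{with equality if }\xi=-|p|^{m-2}p.\tag{1}$$

**Lemma 1.** Fix $R>0$. Suppose that $\lambda_\beta=o(\beta)$ and $\lambda_\beta+F[\phi_\beta]\le\beta V$ on $\{r\ge R\}$. Suppose also that $\phi_\beta$ is $C^2$ and is independent of $\beta$ in a fixed neighbourhood of $\{r=R\}$. Then $\lambda(\beta)\ge\lambda_\beta$ for large $\beta$.

*Proof.* Extend $\phi_\beta$ to $\{r\le R\}$ by a fixed $C^2$ function. On this ball $F[\phi_\beta]\le C$ and $\min V>0$. ∎

Fix an integer $n\ge\max(3,q)$. Call a probability density $\mu$ *admissible* if $\mu=\chi^ng$, where $0\le\chi\in C_c^\infty$ and $g$ is smooth and positive near $\operatorname{supp}\chi$. Then $\int|D\mu/\mu|^n\mu<\infty$.

**Lemma 2.** Let $\mu$ be admissible, let $\gamma:[0,T]\to\mathbb R^d$ be a closed Lipschitz curve, and put $\mu_t=\mu(\cdot-\gamma(t))$. Then
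$$\lambda(\beta)\le\frac1T\int_0^T\!\!\int\Big(\frac1q\Big|\dot\gamma+b+\frac{D\mu_t}{\mu_t}\Big|^q+\beta V\Big)\mu_t\,dx\,dt.$$
In particular,
$$\lambda(\beta)\le\int\Big(\frac1q\Big|b+\frac{D\mu}\mu\Big|^q+\beta V\Big)\mu\,dx.\tag{2}$$

*Proof.* Multiply $\lambda+F[\phi]\le\beta V$ by $\mu_t$ and integrate by parts:
$$\lambda+\int\big[(b+D\mu_t/\mu_t)\cdot D\phi+H(D\phi)\big]\mu_t\le\beta\int V\mu_t.$$
The quantity $\int\dot\gamma\cdot D\phi\,\mu_t=\frac d{dt}\int\phi\mu_t$ has time average zero. Average in $t$, add this quantity on the left, and apply (1). ∎

**Lemma 3.** Let $\mathcal L$ be continuous on $\Omega\times\mathbb R^d$, and suppose $\int(\mathcal L(\gamma,\dot\gamma)-c)\,dt\ge0$ for every loop. Fix a point $x_0\in\mathbb S$ in each component of $\Omega$, and put
$$u(x)=-\inf\Big\{\int(\mathcal L(\gamma,\dot\gamma)-c)\,dt:\ \gamma\text{ a Lipschitz path in }\Omega\text{ from }x_0\text{ to }x\Big\}.$$
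Then $u$ is finite and locally Lipschitz. At each point of differentiability,
$$c\le\mathcal L(x,z)+z\cdot Du(x)\qquad\text{for all }z\in\mathbb R^d.$$

*Proof.* Closing each path by a fixed path from $x$ to $x_0$ shows that the infimum is finite. By concatenation, $u(x)-u(y)\le\int(\mathcal L-c)$ along every path from $x$ to $y$. Unit-speed segments give the Lipschitz bound. The segments $t\mapsto x+tz$ give the last assertion. ∎

## 4. Proof of Theorem A

Put
$$\mathcal H(x,p)=B(x)\cdot p+H(p)-U(x),\qquad G=r^{\delta q}+r^{-\eta}\ge1.$$

### The constant $c$

Constant loops give $c\le\inf(|B|^q/q+U)$. Integrating (1) along a loop, with $\xi=\dot\gamma+B$ and $p=Dw$, gives
$$c\ge\inf_\Omega\big(-\mathcal H(x,Dw)\big)\qquad\text{for all }w\in C^1(\Omega).\tag{3}$$
Let $u_0$ be radial with $Du_0=-s\,r^{\delta(q-1)}\omega$. Since $\min_{\mathbb S}B\cdot\omega>0$, for small $s>0$ there is $\sigma_0>0$ with
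$$\mathcal H(x,Du_0)\le-\sigma_0G.\tag{4}$$
Hence $c>0$. If $\delta=0$, replacing a loop by $t\mapsto k\gamma(t/k)$ and letting $k\to\infty$ shows that $c=c(B,0)$.

The lower bounds in cases 1, 2 and 3 follow from (3), with $Dw$ equal to $-|B|^{q-2}B$, $-(\rho r^\delta)^{q-1}\omega$ and $-(\min\rho)^{q-1}\omega$ respectively. Constant loops give the upper bounds in cases 1 and 3.

In case 2, take the sphere whose radius attains $c_0(\rho)$. Follow the flow of minus the tangential part of $B$ on this sphere for a long time, and then close the curve by an arc in unit time. The mean action tends to $c_0(\rho)$.

### Rescaling

In this section let
$$\ell=\beta^{1/(\delta q+\eta)},\qquad h=\ell^{-1-\delta},\qquad b_\ell(x)=\ell^{-\delta}b(\ell x),\qquad V_\ell(x)=\ell^\eta V(\ell x).$$
With $\phi(x)=\ell^{1+\delta(q-1)}w(x/\ell)$ and $\lambda=\ell^{\delta q}\Lambda$, the inequality $\lambda+F[\phi]\le\beta V$ becomes
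$$\Lambda-h\Delta w+b_\ell\cdot Dw+H(Dw)\le V_\ell.\tag{5}$$
For each $r_0>0$, hypothesis (A) gives
$$|b_\ell-B|=o(1)\,r^\delta,\qquad|V_\ell-U|=o(1)\,r^{-\eta}\qquad\text{uniformly on }\{r\ge r_0\}.\tag{6}$$

### Upper bound

Fix a loop $\gamma$ and an admissible $\mu$ supported in a small ball about $0$. After rescaling, Lemma 2 gives
$$\ell^{-\delta q}\lambda(\beta)\le\frac1T\int_0^T\!\!\int\Big(\frac1q\Big|\dot\gamma+b_\ell+h\frac{D\mu_t}{\mu_t}\Big|^q+V_\ell\Big)\mu_t\,dx\,dt.$$
Let $\beta\to\infty$, then shrink the support of $\mu$, and then minimize over $\gamma$. This gives $\limsup\ell^{-\delta q}\lambda(\beta)\le c$.

### Lower bound

Suppose $|p|,|p'|\le CG(x)^{1/m}$ and $|y-x|\le\tau r$. Homogeneity and uniform continuity give
$$|\mathcal H(x,p)-\mathcal H(y,p')|\le C'G(x)^{1/q}|p-p'|+o_{\tau\to0}(1)\,G(x),\tag{7}$$
uniformly in $x\in\Omega$. The last term is absent when $y=x$.

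*Step 1: a smooth strict subsolution on $\Omega$.* Apply Lemma 3 to $\mathcal L(x,z)=|z+B|^q/q+U$ and minimize over $z$. We obtain $c+\mathcal H(x,Du)\le0$ almost everywhere, and hence $|Du|\le CG^{1/m}$.

Let $\vartheta$ be a standard mollifier supported in the unit ball. For $0<\tau<1/2$ put $u_\tau(x)=\int u(x+\tau rz)\vartheta(z)\,dz$. This function is smooth on $\Omega$. With $y=x+\tau rz$,
$$Du_\tau(x)=\int\big[Du(y)+\tau(z\cdot Du(y))\,\omega\big]\vartheta(z)\,dz.$$
So $|Du_\tau|\le CG^{1/m}$. Changing variables from $z$ to $y$ and differentiating the kernel gives $|D^2u_\tau|\le C_\tau G^{1/m}/r$. Jensen's inequality and (7) give
$$c+\mathcal H(x,Du_\tau)\le o_{\tau\to0}(1)\,G.$$

Fix $\varepsilon\in(0,1)$, and put $c'=(1-\varepsilon)c$ and $w=(1-\varepsilon)u_\tau+\varepsilon u_0$. By convexity and (4), we can fix $\tau$ and $0<\sigma<\min v$ such that
$$c'+\mathcal H(x,Dw)\le-\sigma G\quad\text{in }\Omega.\tag{8}$$

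*Step 2: removing the singularity at $0$.* Since $V\ge C^{-1}(1+r)^{-\eta}$, we have $V_\ell\ge C^{-1}(\ell^{-1}+r)^{-\eta}$. So we can fix $r_1>0$ such that, for all large $\ell$,
$$c'+\mathcal H(x,0)\le-\sigma G\quad\text{and}\quad V_\ell\ge c'\qquad\text{for }0<r\le r_1.\tag{9}$$

Given $\tau'\in(0,1)$, choose a smooth $\chi:[0,\infty)\to[0,1]$ with $|r\chi'|\le\tau'$, equal to $1$ on $[r_1,\infty)$ and to $0$ on some interval $[0,r_0]$ with $r_0>0$. If $d\ge2$, fix a unit vector $e$, let $\bar w(r)=w(re)$, and put
$$\tilde w=\chi(r)\,(w-\bar w(r))+\int_0^r\chi(t)\bar w'(t)\,dt.$$
Then $D\tilde w=\chi Dw+\chi'(w-\bar w)\omega$. Integration along a great circle gives $|w-\bar w|\le CrG^{1/m}$, so
$$|D\tilde w-\chi Dw|\le C\tau'G^{1/m}.$$
If $d=1$, take instead $\tilde w(x)=\int_0^x\chi(|t|)w'(t)\,dt$.

By (8), (9) and convexity, $c'+\mathcal H(x,\chi Dw)\le-\sigma G$. By (7), for small $\tau'$,
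$$c'+\mathcal H(x,D\tilde w)\le-\sigma G/2\quad\text{in }\Omega.$$
The function $\tilde w$ is smooth on $\mathbb R^d$ and vanishes for $r\le r_0$. It satisfies $|D\tilde w|\le CG^{1/m}$ and $|\Delta\tilde w|\le CG$.

*Step 3: conclusion.* For large $\ell$, the pair $(c',\tilde w)$ satisfies (5) on $\{r\ge r_0\}$, by (6) and $h\to0$. It satisfies (5) on $\{r\le r_0\}$ by (9). Hence $\liminf\ell^{-\delta q}\lambda(\beta)\ge(1-\varepsilon)c$ for every $\varepsilon$. ∎

## 5. Proof of Theorem B

By Theorem A and monotonicity, $\lambda(\beta)\le c=c(B,0)$. We construct a subsolution of the first-order equation at level $c$ whose Hessian is bounded below by $-C/r$.

*Step 1: a subsolution.* Let $\varepsilon=(c/(2\|B\|_\infty))^{m-1}$. Choose a smooth function $L(\xi)\ge|\xi|^q/q$ with $L(0)\le c/2$ and $L(\xi)=|\xi|^q/q$ for $|\xi|\ge\varepsilon$. Lemma 3 applies to $\mathcal L(x,z)=L(z+B(x))$. It gives a function $u$ such that, almost everywhere,
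$$c\le L(\xi)+(\xi-B)\cdot Du\qquad\text{for all }\xi.$$
Taking $\xi=0$ shows that $|Du|^{m-1}\ge\varepsilon$. Taking $\xi=-|Du|^{m-2}Du$ then gives
$$c+B\cdot Du+H(Du)\le0,\qquad\text{and hence }|Du|\le C.\tag{10}$$

*Step 2: semiconvexity.* Let $r=|x|$ be large. Let $\gamma:[0,T]\to\Omega$ be a path from $x_0$ to $x$ whose action is within $\varepsilon'\le1$ of the infimum $-u(x)$. For $0\le t\le T$,
$$\int_{T-t}^T(\mathcal L-c)\le u(\gamma(T-t))-u(x)+1\le C\int_{T-t}^T|\dot\gamma|+1.$$
Since $q>1$, it follows that
$$\int_{T-t}^T(|\dot\gamma|+|\dot\gamma|^q)\le C_1(t+1),$$
with $C_1$ independent of $x$ and $\gamma$. Put $t=r/(4C_1)$. For large $r$ we have $C_1(t+1)<r/2<|x-x_0|$. Therefore $T>t$, and $|\gamma|\ge r/2$ on $[T-t,T]$.

For $|z|\le1$, consider the paths $\gamma(s)\pm t^{-1}(s-T+t)_+\,z$, which end at $x\pm z$. In the region where they differ from $\gamma$, we have $|DB|\le C/r$ and $|D^2B|\le C/r^2$. Also $|DL|+|D^2L|\le C(1+|\xi|^q)$. By Taylor's formula, the sum of their actions exceeds twice the action of $\gamma$ by at most
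$$\frac{C|z|^2}{r^2}\int_{T-t}^T(1+|\dot\gamma|^q)\le\frac{C|z|^2}r.$$
Letting $\varepsilon'\to0$ gives $u(x+z)+u(x-z)-2u(x)\ge-C|z|^2/r$.

*Step 3: conclusion.* For large $r$ put $\phi=u*\vartheta$. Then $|D\phi|\le C$, and $-\Delta\phi\le C/r$ by Step 2. Jensen's inequality, (10) and $|DB|\le C/r$ give $c+B\cdot D\phi+H(D\phi)\le C/r$. Since $b=B+O(1/r)$, outside a fixed ball we have
$$c+F[\phi]-\beta V\le Cr^{-1}-C^{-1}\beta r^{-\eta}.$$
If $\eta\le1$, the right side is nonpositive for large $\beta$. If $\eta>1$, it is at most $C\beta^{-1/(\eta-1)}$. Lemma 1 completes the proof. ∎

## 6. Proof of Theorem C

Put $p_*=\rho_*^{q-1}$, $W=\rho/\rho_*-1\ge0$ and $S=\nabla^2W$. By Theorem A, $\lambda(\beta)\le c=\rho_*^q/q$. Define
$$\Psi(k,v)=\sup_{s>0}\Big(\frac{p_*k}s-\frac v{s^\eta}\Big)=(\eta-1)\Big(\frac{p_*k_+}\eta\Big)^{\frac\eta{\eta-1}}v^{-\frac1{\eta-1}}.$$
The limit to be proved is $\beta^{1/(\eta-1)}(c-\lambda(\beta))\to\max_Z\Psi(\kappa,v)$.

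### An angular corrector

**Lemma 4.** For every $\varepsilon>0$ there is $f\in C^2(\mathbb S)$ such that
$$f=0,\qquad\nabla f=0,\qquad\Delta_{\mathbb S}f\ge\operatorname{tr}\sqrt S-\varepsilon\qquad\text{on }Z,$$
and such that
$$E:=(1+W)(1-f)-\frac1m\big((1-f)^2+|\nabla f|^2\big)^{m/2}-\frac1q$$
vanishes on $Z$ and is positive on $\mathbb S\setminus Z$.

*Proof.* If $d=1$, take $f=0$. Otherwise fix $\tau\in(0,1)$; the constants below may depend on $\tau$. Put $g=\nabla W$ and $S_\tau=S+\tau I$. Near $Z$ we have $S\ge-\frac\tau2I$. There $S_\tau$ is positive definite and $S^2\le S_\tau^2$.

Let $X=-S_\tau^{-1}g$, which is small near $Z$. In a sufficiently small neighbourhood of $Z$, Taylor's formula along geodesics gives
$$0\le W(\exp_\omega X)\le W+g\cdot X+\tfrac12X\cdot S_\tau X=W-\tfrac12\,g\cdot S_\tau^{-1}g.\tag{11}$$
In particular $|g|^2\le CW$. On this neighbourhood define the $C^2$ function
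$$f_0=\tfrac12\,g\cdot S_\tau^{-3/2}g.$$
Then $0\le f_0\le CW$ and $\nabla f_0=SS_\tau^{-3/2}g+O(|g|^2)$. By (11) and $S^2\le S_\tau^2$,
$$|\nabla f_0|\le\sqrt{2W}+CW.$$
On $Z$ we have $\nabla^2f_0=S^2S_\tau^{-3/2}$.

For small $t_0>0$, choose a smooth $\chi:[0,\infty)\to[0,1]$ with $|t\chi'(t)|\le t_0$, equal to $1$ near $0$ and to $0$ on $[t_0,\infty)$. Put $f=(1-\tau)\chi(W)f_0$, extended by zero. With constants independent of $t_0$,
$$0\le f\le CW,\qquad|\nabla f|\le(1-\tau)(1+C\sqrt{t_0})\sqrt{2W}.$$
So $\frac12|\nabla f|^2\le(1-\tau)W$ if $t_0$ is small. On $\{W\le t_0\}$, again for small $t_0$, Taylor expansion gives
$$E=W-\tfrac12|\nabla f|^2+O(W^2)\ge\tau W/2.$$
Elsewhere $f=0$ and $E=W$.

Finally, on $Z$ we have $\Delta_{\mathbb S}f=(1-\tau)\operatorname{tr}(S^2S_\tau^{-3/2})$. This tends to $\operatorname{tr}\sqrt S$ uniformly as $\tau\to0$, because $0\le\sqrt s-s^2(s+\tau)^{-3/2}\le C\sqrt\tau$ for $s\ge0$, with an absolute constant $C$. ∎

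### Lower bound for $\lambda$

Fix $\varepsilon\in(0,1)$, take $f$ from Lemma 4, and put $\phi=-p_*r(1-f(\omega))$. Then $D\phi=p_*(\nabla f-(1-f)\omega)$. Since $p_*^m=p_*\rho_*=\rho_*^q$,
$$c+F[\phi]=-\rho_*^qE(\omega)+\frac{p_*k(\omega)+o(1)}r,$$
where
$$k=(d-1)(1-f)-\Delta_{\mathbb S}f+A\cdot(\nabla f-(1-f)\omega).$$
The function $k$ is continuous, and $k\le\kappa+\varepsilon$ on $Z$.

Let $\mathcal N$ be an open neighbourhood of $Z$ in $\mathbb S$. Off $\mathcal N$, the function $E$ is bounded below by a positive constant. So outside a ball independent of $\beta$,
$$c+F[\phi]-\beta V\le\begin{cases}0,&\omega\notin\mathcal N,\\ p_*(k+\varepsilon)r^{-1}-\beta(1-\varepsilon)v\,r^{-\eta},&\omega\in\mathcal N.\end{cases}$$
By Lemma 1, for large $\beta$,
$$c-\lambda(\beta)\le\beta^{-\frac1{\eta-1}}\sup_{\mathcal N}\Psi\big(k+\varepsilon,(1-\varepsilon)v\big).$$
Shrinking $\mathcal N$ and then letting $\varepsilon\to0$ gives
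$$\limsup_{\beta\to\infty}\beta^{\frac1{\eta-1}}(c-\lambda(\beta))\le\max_Z\Psi(\kappa,v).$$
If $\max_Z\kappa<0$, we can choose $\varepsilon$ and $\mathcal N$ so that $k+\varepsilon<0$ on $\mathcal N$. The supremum over $\mathcal N$ is then $0$, so there is a plateau.

### Upper bound for $\lambda$

Fix $\omega_0\in Z$ and $s>0$. Use coordinates $x=(x_1,x')$ with $\omega_0=e_1$, and write $S=S(\omega_0)$. Put $\ell=s\beta^{1/(\eta-1)}$ and $z=x'/\sqrt\ell$. For admissible densities $\zeta$ on $\mathbb R$ and $\nu$ on $\mathbb R^{d-1}$, let
$$\mu(x)=\ell^{-\frac34-\frac{d-1}2}\,\zeta\Big(\frac{x_1-\ell}{\ell^{3/4}}\Big)\,\nu(z).$$
If $d=1$, omit $\nu$. Uniformly on the support of $\mu$,
$$r=\ell(1+o(1)),\qquad\omega=e_1+O(\ell^{-1/2}),\qquad\ell\,W(\omega)=\tfrac12z\cdot Sz+o(1).$$

Write $b+D\mu/\mu=\rho_*\omega+e$. Then
$$e=\big(\ell^{-3/4}\zeta'/\zeta,\ \ell^{-1/2}D\nu/\nu\big)+O(1/\ell).$$
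Consequently
$$\ell\int|e|^2\mu\to\int\frac{|D\nu|^2}\nu,\qquad\int\big((\omega\cdot e)^2+|e|^3+|e|^n\big)\mu=O(\ell^{-3/2}).$$
Since $\int\omega\cdot D\mu=-(d-1)\int\mu/r$, we also have
$$\ell\int(\omega\cdot e)\,\mu\to\frac{\rho_*}2\int(z\cdot Sz)\,\nu+A(\omega_0)\cdot\omega_0-(d-1).$$

For every $e\in\mathbb R^d$,
$$\frac1q|\rho_*\omega+e|^q\le c+p_*\,\omega\cdot e+\frac{p_*}{2\rho_*}|e|^2+C\big((\omega\cdot e)^2+|e|^3+|e|^n\big).$$
This follows from Taylor's formula when $|e|\le\rho_*/2$, and from $n\ge q$ otherwise. Inserting it in (2) gives
$$\limsup_{\beta\to\infty}\ell\,(\lambda(\beta)-c)\le p_*\big[A(\omega_0)\cdot\omega_0-(d-1)+\mathcal I(\nu)\big]+s^{1-\eta}v(\omega_0),$$
where
$$\mathcal I(\nu)=\frac12\int\Big(\rho_*\,z\cdot Sz+\frac1{\rho_*}\Big|\frac{D\nu}\nu\Big|^2\Big)\nu.$$

For the centred Gaussian with inverse covariance $\rho_*S_\tau^{1/2}$,
$$\mathcal I=\tfrac12\operatorname{tr}(SS_\tau^{-1/2})+\tfrac12\operatorname{tr}S_\tau^{1/2}\le\operatorname{tr}S_\tau^{1/2}.$$
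Multiply this Gaussian by $\chi(z/j)^n$, where $\chi$ is a cutoff equal to $1$ near $0$, and normalize. The resulting densities are admissible, and their values of $\mathcal I$ converge to the Gaussian value as $j\to\infty$. Letting $\tau\to0$ shows that $\inf_\nu\mathcal I(\nu)\le\operatorname{tr}\sqrt S$. Therefore
$$\liminf_{\beta\to\infty}\beta^{\frac1{\eta-1}}(c-\lambda(\beta))\ge\frac{p_*\kappa(\omega_0)}s-\frac{v(\omega_0)}{s^\eta}.$$
Taking the supremum over $s$ and $\omega_0$ proves the limit formula. If $\max_Z\kappa>0$, the limit is positive, so there is no plateau. ∎

## 7. Proof of Theorem D

### A common normal form

Write $b=\mathsf b(r)\omega$ for $r\ge R$. If $D\phi=-P(r)\omega$, then in this region
$$\lambda+F[\phi]-\beta V=\lambda+P'+\Big(\frac{d-1}r-\mathsf b\Big)P+\frac{|P|^m}m-\beta r^{-\eta}.$$
Put $r=\ell s$. The substitutions below turn this expression into $\Theta\,\mathcal R[\Lambda,y](s)$, where
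$$\mathcal R[\Lambda,y]=\Lambda-hy'+K(s,y,\epsilon).$$

*Case (i).* Let $\epsilon=(\alpha,h)$, $\Theta=(\rho\ell^\delta)^q$ and $\lambda=\Theta\Lambda$. Let $P=(\rho\ell^\delta)^{q-1}Y$ with $Y=s^{\delta(q-1)}-y$. Then
$$K=h\delta(q-1)s^{\delta(q-1)-1}+\Big(\frac{h(d-1)}s-s^\delta-\alpha s^{\delta-1}\Big)Y+\frac{|Y|^m}m-\frac\delta\eta s^{-\eta}.$$
Put $\mathcal W(s)=s^{\delta q}/q+(\delta/\eta)s^{-\eta}$. Then $\mathcal W''(1)=\delta(\delta q+\eta)$.

*Case (ii).* Let $\epsilon=h$, $\Theta=\rho^qh^2$ and $\lambda=\rho^q/q+\Theta\Lambda$. Let $P=\rho^{q-1}(1-hy)$. Then
$$K=\frac1{h^2}\Big(\frac{|1-hy|^m-1}m+hy\Big)+\frac{\kappa(1-hy)}s-\frac\kappa\eta s^{-\eta}.$$
Where $hy<1$, the first term equals $(m-1)y^2\int_0^1(1-t)(1-thy)^{m-2}dt$. So it extends smoothly to $h=0$. Put $\mathcal W(s)=\kappa(s^{-\eta}/\eta-1/s)$. Then $\mathcal W''(1)=\kappa(\eta-1)$.

In both cases the following hold.

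* $K$ is convex in $y$ and smooth near $(s,y,\epsilon)=(1,0,0)$.
* $K(s,y,0)=y^2J(s,y)-\mathcal W(s)$, where $J$ is smooth near $(1,0)$ and $J(1,0)=(m-1)/2$.
* $\mathcal W$ is strictly decreasing on $(0,1)$ and strictly increasing on $(1,\infty)$, and $\mathcal W''(1)>0$.

### Step 1: the coefficients

Let $\Lambda_0=\mathcal W(1)$. The function $\operatorname{sgn}(s-1)\sqrt{\mathcal W(s)-\Lambda_0}$ is smooth near $1$. By the implicit function theorem, there is a smooth $y_0$ near $1$ such that
$$y_0\sqrt{J(s,y_0)}=\operatorname{sgn}(s-1)\sqrt{\mathcal W(s)-\Lambda_0},\qquad y_0(1)=0,\qquad y_0'(1)=\sqrt{\frac{\mathcal W''(1)}{m-1}}.$$
Thus $\Lambda_0+K(s,y_0,0)=0$.

Put $M(s)=K_y(s,y_0(s),0)$. Then $M(1)=0$ and $M'(1)=(m-1)y_0'(1)>0$. Fix a small interval $I=[1-2\tau,1+2\tau]$ on which $M(s)/(s-1)$ is smooth and positive. In case (i), require also that $y_0<s^{\delta(q-1)}$ on $I$.

Insert formal series $\Lambda=\sum\Lambda_j\epsilon^j$ and $y=\sum y_j(s)\epsilon^j$ in $\mathcal R$. In case (i), $j$ is a multi-index. For $|j|\ge1$, the coefficient of $\epsilon^j$ has the form
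$$\Lambda_j+M(s)y_j(s)-Q_j(s),$$
where $Q_j$ is smooth and depends only on the $y_i$ with $|i|<|j|$. Define recursively
$$\Lambda_j=Q_j(1),\qquad y_j=\frac{Q_j-Q_j(1)}M\in C^\infty(I).$$

At first order, the coefficient of $h$ in $\Lambda$ is $y_0'(1)-K_h(1,0,0)$. Here $K_h(1,0,0)$ equals $\delta(q-1)+d-1$ in case (i), and $0$ in case (ii). In case (i) the coefficient of $\alpha$ is $-K_\alpha(1,0,0)=1$. These are the values stated in the theorem.

Let $\hat\Lambda$ and $\hat y$ be the sums over $|j|<N$. Let $\hat\lambda$, $\hat P$ and $\hat\phi$ be the corresponding unscaled objects. For large $\beta$ we have $\hat P>0$ on $\ell I$, and Taylor's theorem gives
$$|\mathcal R[\hat\Lambda,\hat y]|\le C|\epsilon|^N\quad\text{on }I.\tag{12}$$
It remains to prove that $|\lambda(\beta)-\hat\lambda|\le C\Theta|\epsilon|^N$.

### Step 2: lower bound

We claim that there is $\sigma>0$ such that, for large $\beta$,
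$$\mathcal R[\hat\Lambda,0](s)\le-\sigma\qquad\text{if }s\ge R/\ell\text{ and }|s-1|\ge\tau.\tag{13}$$
In case (ii), $\mathcal R[\hat\Lambda,0]=\hat\Lambda-\mathcal W$ and $\hat\Lambda\to\mathcal W(1)$, so (13) follows. In case (i), for $s\ge R/\ell$,
$$|K(s,0,\epsilon)+\mathcal W(s)|\le\frac{Cs^{\delta q}}{\ell s}.$$
This is at most $C\ell^{-1/2}\mathcal W(s)$ for $s\ge\ell^{-1/2}$, and at most $C\ell^{-\delta q/2}$ for $R/\ell\le s\le\ell^{-1/2}$. Since $\mathcal W\ge\mathcal W(1)>0$, it is uniformly $o(1)\mathcal W(s)$. Again (13) follows.

Choose a smooth $\theta:(0,\infty)\to[0,1]$ with $\theta=0$ for $|s-1|\le\tau$ and $\theta=1$ for $|s-1|\ge3\tau/2$. Put $y=(1-\theta^N)\hat y$, extended by zero outside $I$. By convexity of $K$, (12) and (13), for all $s\ge R/\ell$,
$$\mathcal R[\hat\Lambda,y]\le C|\epsilon|^N-\sigma\theta^N+Ch\,\theta^{N-1}\le C'|\epsilon|^N.$$
For the last inequality, note that $-\sigma\theta^N+Ch\theta^{N-1}$ is nonpositive if $\theta\ge Ch/\sigma$, and is $O(h^N)$ otherwise.

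For $r<(1-2\tau)\ell$, the corresponding function $P$ equals $(\rho r^\delta)^{q-1}$, which does not depend on $\beta$. Also $\hat\lambda=o(\beta)$. Lemma 1, applied to $\phi=-\int_R^rP$, gives
$$\lambda(\beta)\ge\hat\lambda-C'\Theta|\epsilon|^N.$$

### Step 3: upper bound

For $r\in\ell I$ put
$$\mu_0(r)=\exp\int_\ell^r\big(\hat P^{m-1}-\mathsf b\big).$$
In both cases, direct substitution gives, uniformly on $I$,
$$h\ell\,\big(\hat P^{m-1}-\mathsf b\big)(\ell s)\to-M(s).$$
Indeed, $M=s^\delta-(s^{\delta(q-1)}-y_0)^{m-1}$ in case (i), and $M=(m-1)y_0$ in case (ii). Hence
$$\mu_0(\ell s)=\exp\Big(-\frac{\Phi(s)+o(1)}h\Big),\qquad\Phi(s)=\int_1^sM.$$
We have $\Phi(1)=0$, and $\Phi\ge4\sigma_1$ on $\{\tau\le|s-1|\le2\tau\}$ for some $\sigma_1>0$. So $\mu_0\le e^{-3\sigma_1/h}$ on that set for large $\beta$.

Consider the admissible density
$$\mu=\mathcal Z^{-1}(1-\theta(r/\ell))^n\mu_0(r),$$
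where $\mathcal Z$ is the normalizing constant. Integrating over a fixed small interval of $s$ about $1$ gives $\mathcal Z\ge C^{-1}\ell^de^{-2\sigma_1/h}$. Put
$$\xi=b+\frac{D\mu}\mu,\qquad\mathcal D=\frac1q|\xi|^q+\xi\cdot D\hat\phi+H(D\hat\phi).$$
For $|s-1|\le\tau$ we have $\xi=\hat P^{m-1}\omega$, so $\mathcal D=0$ by the equality case of (1). Elsewhere on $\{\mu>0\}$ we have $(1-\theta)^n\mathcal D\le C\ell^{\delta q}$, because $n\ge q$. Therefore
$$\int\mathcal D\mu\le C\ell^{\delta q}e^{-\sigma_1/h}=O(\Theta h^N).$$

Integration by parts gives $\int F[\hat\phi]\mu=\int(\xi\cdot D\hat\phi+H(D\hat\phi))\mu$. By (2) and (12),
$$\lambda(\beta)\le\int\big(\mathcal D-F[\hat\phi]+\beta V\big)\mu=\hat\lambda-\Theta\int\mathcal R[\hat\Lambda,\hat y]\,\mu+\int\mathcal D\mu\le\hat\lambda+C\Theta|\epsilon|^N.$$
Together with Step 2, this proves Theorem D. ∎
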